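\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cstr}[Thm]{Construction}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Expl}[Thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}

\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
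\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{colim}

\title{Obstructions to homotopy coherent Morita equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every element $\theta$ of the stable homotopy groups of spheres we construct
two finite posets whose diagram categories over a connective commutative ring
spectrum $R$ are equivalent if and only if $\theta$ vanishes in $R$.
Thus derived equivalence of posets depends on the ground field, and derived
equivalence over the integers does not imply equivalence over the sphere.
Likewise, every nonzero stable stem of positive degree obstructs the coherence of
some equivalence between diagram categories with additive coefficients.

In the positive direction, the obstructions to lifting an integral derived
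equivalence of posets lie in the cohomology of the nerve, so they vanish for all
lattices. Whether or not they vanish, the stable homotopy type of a finite poset
is an invariant of its integral derived category.
\end{abstract}

\tableofcontents

\section{Introduction}

The Dold--Kan correspondence \cite{Dold,Kan} identifies simplicial objects with
connective chain complexes in any abelian category. It is the first of many Morita
equivalences between diagram shapes \cite{Pirashvili,LS,Li}, and Walde \cite{Walde}
proved that those of Lack and Street remain valid with values in any weakly
idempotent complete additive $\infty$-category. Tilting theory has developed in the
same way. Derived equivalences between quivers and between posets, first found over
a field, have been extended to all abelian categories \cite{LadUniv} and to all
stable homotopy theories \cite{GS,DJW}. In each of these cases the coherent
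equivalence is constructed by hand. One is led to ask whether it had to exist:
can the equivalence of two diagram shapes depend on the coefficients?

We show that it can, and that the dependence sees every element of the stable
homotopy groups of spheres. For finite posets $P,Q$ and a commutative ring spectrum
$R$, write $P\sim_R Q$ if there is an $R$-linear equivalence
\[
  \Fun(P,\Mod_R)\simeq\Fun(Q,\Mod_R).
\]
If $R$ is an ordinary ring, this is derived equivalence of the incidence algebras
\cite{RickardMorita}. If $R$ is the sphere spectrum $\bS$, it says that $P$ and $Q$
have naturally equivalent diagram categories in all stable $\infty$-categories.

\begin{Theorem}[Corollaries \ref{cor:fibrations} and \ref{cor:stems}]\label{thm:A}
Let $n\geq0$ and $\theta\in\pi_n\bS$. There are finite connected posets $P$ and $Q$
such that, for every connective commutative ring spectrum $R$,
\[
  P\sim_R Q\quad\Longleftrightarrow\quad\theta\text{ maps to }0\in\pi_nR.
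\]
Similarly, for every stable spherical fibration $\xi$ over a finite connected
complex there are such posets with $P\sim_RQ$ if and only if $\xi$ is
$R$-orientable.
\end{Theorem}

The theorem excludes all equivalences, and not only lifts of a given one. The next
result says that, for integral equivalences, the failure is governed by the
topology of the nerve $|Q|$.

\begin{Theorem}[Theorems \ref{thm:lifting} and \ref{thm:type}]\label{thm:B}
Let $P$ and $Q$ be finite posets.
\begin{enumerate}[label=(\alph*)]
\item The lifts to $\bS$ of a derived equivalence over $\bZ$ between $P$ and $Q$ are
the sections of a fibration over $|Q|$ with fiber $B\mathrm{SL}_1(\bS)$. A lift
exists if $H^{n+2}(|Q|;\pi_n\bS)=0$ for all $n\geq1$.
\item If $P\sim_\bZ Q$, then $\Sigma^\infty_+|P|\simeq\Sigma^\infty_+|Q|$. If
$P\sim_kQ$ for a field $k$ of characteristic $p>0$, then these spectra are
equivalent after $p$-completion.
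\end{enumerate}
\end{Theorem}

For additive coefficients the answer is as follows. An $n$-category is an
$\infty$-category with $(n-1)$-truncated mapping spaces.

\begin{Theorem}[Theorem \ref{thm:additive}]\label{thm:C}
Let $n\geq1$. Then $\pi_n\bS\neq0$ if and only if there are finite categories $B$
and $B'$ for which a natural equivalence $\Fun(B,\cA)\simeq\Fun(B',\cA)$ exists on
idempotent complete additive $n$-categories $\cA$, but not on idempotent complete
additive $(n+1)$-categories.
\end{Theorem}

Let us place these results among earlier work.
\begin{enumerate}
\item For $n=0$, Theorem \ref{thm:A} gives posets that are derived equivalent over a
field exactly when its characteristic lies in a prescribed finite set of primes.
The complement of any such set occurs as well (Corollary \ref{cor:lens}).
Example \ref{ex:small} gives two posets with $34$ elements that are derived
equivalent in characteristic $2$ only. It is classical that the global dimension of
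an incidence algebra can depend on the characteristic \cite{IZ}. We know of no
earlier example in which derived equivalence of posets does.
\item For $n\geq1$ and $\theta\ne0$ the posets are equivalent over $\bZ$, hence with
values in the derived $\infty$-category of any ring or scheme, but not with values
in spectra. So the strong stable equivalence of Groth and \v S\v tov\'\i\v cek
\cite{GS} is strictly finer than derived equivalence over all rings. No finite
Postnikov stage of the sphere suffices to detect it.
\item By Theorem \ref{thm:B}(a), integral derived equivalences between posets with
contractible nerve are automatically homotopy coherent. This includes lattices,
whose derived equivalences are the subject of much current work
\cite{Chapoton,Pan}.
\item Hochschild cohomology of a poset is the cohomology of its nerve \cite{GerS},
and Ladkani \cite{LadSheaves} showed that Betti numbers are derived invariants.
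Theorem \ref{thm:B}(b) extends this to every generalized cohomology theory and
every stable operation. For example, the action of the Steenrod algebra on
$H^*(|P|;\bF_p)$ is determined by the derived category of $\bF_pP$.
\item The case $n=1$ of Theorem \ref{thm:C} shows that there is no general principle
which would deduce coherent equivalences, such as those of \cite{Walde}, from the
existence of their $1$-categorical counterparts.
\end{enumerate}

Here is the mechanism behind Theorem \ref{thm:A}. Let $U$ be the face poset of a
closed $d$-manifold. An $R$-orientation identifies the colimit of any diagram
$U\to\Mod_R$ with the $d$-fold suspension of its limit. A point placed below $U$ can
then be reflected to a point placed above $U$. We put $U$ into a larger poset in
which this reflection takes place along a short noncontractible loop. Such loops
are recorded by a Morita invariant. On one side it contains the Thom space of the
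tangent bundle, and on the other the Thom space of the trivial bundle, so any
equivalence produces a Thom class. Finally, we replace face posets by more general
\emph{Poincar\'e posets}, which realize all spherical fibrations.

\section{Preliminaries}

\subsection{Notation and tools}

We use $\infty$-categories as in \cite{HA,SAG}. From now on, a \textbf{ring} is a
connective $\mathbb E_\infty$-ring; ordinary commutative rings are included. The
\textbf{residue fields} of $R$ are the quotients of $\pi_0R$ by its maximal ideals.
By Nakayama's lemma, a perfect $R$-module vanishes if it vanishes over every residue
field. We write $\hom$ for mapping $R$-modules and $M^\vee=\hom(M,R)$. For a pointed
space $X$, the reduced chains and cochains are $R\otimes X$ and $R^X$. By
convention $X/\varnothing=X_+$.

The realization $|P|$ of a poset has one simplex for each nonempty chain, and we
apply topological words to $P$ through $|P|$. We use Quillen's Theorem A
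\cite{Quillen} in the following form. If $f\colon P\to Q$ is monotone and all
$f^{-1}(Q_{\leq q})$ are contractible, then $f^{-1}(D)\to D$ is a homotopy
equivalence for each down-set $D\subset Q$. The dual statement holds for up-sets.

\subsection{Diagrams on finite posets}

Let $P$ be a finite poset and put $\cD_R(P)=\Fun(P,\Mod_R)$. A diagram is
\textbf{perfect} if its values are; the perfect diagrams are the compact objects and
form the subcategory $\Perf_R(P)$. A diagram is \textbf{locally constant} if all its
arrows are equivalences. For an up-set $A\subset P$, let $\one_A$ be the constant
diagram $R$ on $A$, extended by zero. Put $\one=\one_P$ and
$\Pi_p=\one_{P_{\geq p}}$. We need three standard facts.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} We have $\hom(\Pi_p,E)\simeq E(p)$. Evaluation on the $\Pi_p$
identifies $R$-linear colimit preserving functors $\cD_R(P)\to\cC$ with diagrams
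$P^\op\to\cC$.
\item\label{D2} For up-sets $A,A'\subset P$ we have
\[
  \hom(\one_A,\one_{A'})\simeq\lim_A\one_{A'}\simeq R^{|A|/|A\setminus A'|}.
\]
Indeed, $\one_A$ is left Kan extended from $A$, and on $A$ the cofiber of
$\one_{A'}\to\one$ is right Kan extended from $A\setminus A'$.
\item\label{D3} The formula $(\nu E)(p)=\hom(E,\Pi_p)^\vee$ defines the
\textbf{Serre functor} of $\Perf_R(P)$. It is characterized by natural equivalences
$\hom(E',\nu E)\simeq\hom(E,E')^\vee$. It follows that $\nu$ commutes with
$R$-linear autoequivalences, that $\hom(\nu E,\nu E)\simeq\hom(E,E)$, and that
$\nu f_!\simeq f_*\nu$ for the left and right Kan extensions along a monotone map
$f$ of finite posets.
\end{enumerate}

\section{The main theorem}

\subsection{Poincar\'e posets}

\begin{Def}
Let $U$ be a finite connected poset. Its \textbf{dualizing diagram} is the diagram of
pointed spaces
\[
  \omega_U\colon u\longmapsto|U|/|U\setminus U_{\geq u}|.
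\]
We denote its pointed homotopy colimit by $\Theta_U$. We call $U$
\begin{itemize}
\item \textbf{$R$-Poincar\'e of dimension $d$} if $R\otimes\omega_U$ is locally
constant with values equivalent to $\Sigma^dR$;
\item \textbf{$R$-orientable of dimension $d$} if
$R\otimes\omega_U\simeq\Sigma^d\one$.
\end{itemize}
\end{Def}

By \ref{D2} we have $R\otimes\omega_U\simeq\nu\one$. For face posets this is the usual
dualizing complex. See \cite{Curry,Aoki} for related dualities on posets.

\begin{Rem}\label{rem:basics}
The following observations will be used repeatedly.
\begin{enumerate}
\item We have $\omega_{U\times U'}(u,u')=\omega_U(u)\wedge\omega_{U'}(u')$ and
$\Theta_{U\times U'}\simeq\Theta_U\wedge\Theta_{U'}$.
\item Through the collapse maps $|U|_+\to\omega_U(u)$, a class in $R_d(|U|)$
determines a map $\Sigma^d\one\to R\otimes\omega_U$.
\item If $|U|\simeq S^d$ and every $U\setminus U_{\geq u}$ is contractible, then the
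generator of $\pi_d\Sigma^\infty S^d$ shows that $U$ is $\bS$-orientable. This applies
to the face poset of a polygon. It also applies to the poset $Z_d$, $d\geq1$, which
consists of $d+1$ levels of two incomparable elements, each level lying entirely
below the next.
\end{enumerate}
\end{Rem}

\subsection{Key constructions}

The first construction turns a question of orientability into a pair of posets.

\begin{Cstr}\label{cstr:pair}
Let $U$ be a finite connected poset and $d\geq1$. Write $U_0$ and $U_1$ for the two
copies of $U$ in $U\times[1]$, where $[1]=\{0<1\}$. Put $Z=Z_d$ and fix a minimal
element $z\in Z$. Let $Y$ be obtained from the disjoint union
$(U\times[1])\sqcup Z$ by adding a maximal element $c$ with
\[
  Y_{<c}=U_0\cup\{z\}.
\]
We add one more element $x$ to $Y$ in two ways:
\begin{itemize}
\item in $P(U,d)$, the element $x$ is minimal and lies below exactly
$U_1\cup Z\cup\{c\}$;
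\item in $Q(U,d)$, the element $x$ is maximal and lies above exactly
$U_0\cup U_1\cup Z$.
\end{itemize}
Both posets are connected and have $2\,\#U+2d+4$ elements.
\end{Cstr}

The second construction produces Poincar\'e posets. It uses translations in a torus
to build a relation whose fibers have a prescribed homotopy type in \emph{both}
directions.

\begin{Cstr}\label{cstr:double}
Let $C=\bZ/10$ be the face poset of a pentagon: $s\leq t$ if $s=t$, or if $t$ is odd
and $s=t\pm1$. Consider the following subsets of $C^\op\times C$:
\begin{align*}
  A&=\{(s,t): t-s\in\{0,1,2,3,4\}\}\cup\{(s,t): s\text{ even},\ t-s\in\{-1,5\}\},\\
  A_0&=\{(s,t): s\leq t\},\qquad A_1=\{(s,t): s+4\leq t\}.
\end{align*}
For fixed $t$, the fiber of $A$ is the arc from $t-4$ to $t$ if $t$ is even, and from
$t-5$ to $t+1$ if $t$ is odd. For fixed $s$, it is the arc from $s$ to $s+4$ if $s$ is
odd, and from $s-1$ to $s+5$ if $s$ is even. So $A$ is an up-set. It contains the
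disjoint up-sets $A_0$ and $A_1$, and all fibers of $A$, $A_0$ and $A_1$ are
contractible.

Let $J=\{0>\iota<1\}$ be the poset of faces of an interval under reverse inclusion.
Define a monotone map $\kappa\colon A\to J$ by sending $A_0$ to $0$, $A_1$ to $1$ and
everything else to $\iota$. We also write $\kappa\colon A^N\to J^N$ for its powers.
The up-sets of $J^N$ correspond to the subcomplexes of the cube $[0,1]^N$.

Now let $B$ be a finite poset, and let $F=(F(b))_{b\in B}$ be a family of up-sets of
$J^N$ with $F(b)\subset F(b')$ for $b\leq b'$. Take two copies $V$ and $V'$ of
$B\times C^N$. The poset $U(F)$ is $V\sqcup V'$ with the following additional
relations, for $(b,s)\in V$ and $(b',t)\in V'$:
\[
  (b,s)<(b',t)\quad\Longleftrightarrow\quad
  b\leq b',\quad(s,t)\in A^N,\quad\kappa(s,t)\in F(b').
\]
These pairs form an up-set of $V^\op\times V'$, so the resulting relation is
transitive.
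\end{Cstr}

\begin{Rem}\label{rem:cubical}
Every diagram from $B$ to spaces with finite homotopy types as values is equivalent
to such a family $F$. Proceeding along a linear extension of $B$, subdivision,
simplicial approximation and mapping cylinders replace the diagram by a family of
subcomplexes of one finite simplicial complex, say on $N$ vertices. Radial
projection then identifies each subcomplex $K$ with the cubical complex
$\{r\in[0,1]^N:\max_ir_i=1,\ \operatorname{supp}r\in K\}$.
\end{Rem}

\subsection{Statement}

\begin{Thm}\label{thm:main}
Let $U$ be a finite connected poset, let $d\geq1$, and put $P=P(U,d)$ and
$Q=Q(U,d)$. Let $R$ be a ring.
\begin{enumerate}[label=(\alph*)]
\item If $U$ is $R$-orientable of dimension $d$, then $P\sim_RQ$.
\item If $P\sim_RQ$, then $\widetilde H_{*+d}(\Theta_U;k)\cong H_*(|U|;k)$ for every
residue field $k$ of $R$.
\item If $P\sim_RQ$ and $U$ is $R$-Poincar\'e of dimension $d$, then $U$ is
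$R$-orientable.
\end{enumerate}
\end{Thm}

\begin{Prop}\label{prop:double}
In Construction \ref{cstr:double}, assume that $B$ is connected and $\bS$-orientable
of dimension $d_B$, and that every $|F(b)|$ is homotopy equivalent to $S^e$, where
$e\geq1$. Let $R$ be a ring for which the diagram
\[
  G_F\colon B\to\Mod_R,\qquad b\longmapsto\cof(R\otimes|F(b)|_+\to R)
\]
is locally constant. Then $U(F)$ is $R$-Poincar\'e of dimension $d_B+N+e+1$. It is
$R$-orientable if and only if $G_F\simeq\Sigma^{e+1}\one$.
\end{Prop}

Both statements are proved in Section \ref{sec:proof}. We first draw the
consequences.

\section{Examples}

\subsection{Manifolds}

Let $U$ be the face poset of a regular cell structure on a closed connected manifold
$M$ of dimension $d\geq1$. The complement of the contractible subpolyhedron
$|U_{\geq u}|\subset M$ deformation retracts onto $|U\setminus U_{\geq u}|$. By
Alexander duality, the homology of $\omega_U(u)$ therefore maps isomorphically to the
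local homology of $M$ at each point of $|U_{\geq u}|$. So $U$ is $\bS$-Poincar\'e, and
$\Sigma^\infty\omega_U$ is the stable tangent spherical fibration of $M$. Theorem
\ref{thm:main} gives:

\begin{Cor}
We have $P(U,d)\sim_RQ(U,d)$ if and only if $M$ is $R$-orientable.
\end{Cor}

\begin{Expl}\label{ex:small}
The antipodal quotient of the octahedron is a regular cell structure on
$\mathbb{RP}^2$ with $3+6+4=13$ cells. It gives two posets with $34$ elements that are
derived equivalent over a field if and only if the field has characteristic $2$.
A triangulation of $\mathbb{CP}^2$ gives posets that are equivalent over $\bZ$ but,
since $w_2\neq0$, not over $\bS$. For a smooth manifold $M$, the two posets are
equivalent over connective real $K$-theory exactly when $M$ admits a spin structure.
\end{Expl}

\subsection{Suspended lens spaces}

For $m\geq2$ let $L$ be a triangulated lens space $S^3/(\bZ/m)$, and let $W_m$ be the
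face poset of its simplicial suspension.

\begin{Lem}\label{lem:lens}
The poset $W_m$ is $\bS[1/m]$-orientable of dimension $4$. If $k$ is a field in which
$m=0$, then $\dim H_*(|W_m|;k)=4$ and $\dim\widetilde H_*(\Theta_{W_m};k)\geq8$.
\end{Lem}

\begin{proof}
The homology of $\omega_{W_m}(u)$ is the local homology at an interior point of $u$.
All points except the two poles are manifold points, and at a pole
$\omega_{W_m}\simeq\Sigma L$. After inverting $m$ we have
$\Sigma^\infty\Sigma L\simeq\Sigma^4\bS[1/m]$, and the generator restricts to a
generator of local homology everywhere. Remark \ref{rem:basics}(2) gives the first
claim.

Over $k$, the space $L$ has homology of dimension one in degrees $0,1,2,3$. The
fundamental class gives a map $\Sigma^4\one\to k\otimes\omega_{W_m}$ whose cofiber
is supported at the poles and has total dimension $2$ at each of them. A diagram
with value $E$ at a pole and zero elsewhere has colimit $E\otimes\Sigma L$. The
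colimit of the cofiber thus has total dimension $2\cdot2\cdot3=12$, while that of
$\Sigma^4\one$ has total dimension $4$.
\end{proof}

Parts (a) and (b) of Theorem \ref{thm:main} now give:

\begin{Cor}\label{cor:lens}
We have $P(W_m,4)\sim_RQ(W_m,4)$ if and only if $m$ is invertible in $\pi_0R$.
\end{Cor}

\subsection{Spherical fibrations and the stable stems}

A stable spherical fibration $\xi\colon K\to B\mathrm{GL}_1(\bS)$ is $R$-orientable if
its composite with $B\mathrm{GL}_1(\bS)\to B\mathrm{GL}_1(R)$ is nullhomotopic, that
is, if the associated local system of $R$-modules is constant \cite{ABGHR}.

\begin{Cor}\label{cor:fibrations}
For each stable spherical fibration $\xi$ over a finite connected complex $K$ there
are finite connected posets $P,Q$ such that, for all rings $R$, we have $P\sim_RQ$ if
and only if $\xi$ is $R$-orientable.
\end{Cor}

\begin{proof}
Thicken $K$ to a compact smooth submanifold of codimension zero in a Euclidean space
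of positive dimension, and let $M$ be its double. Then $M$ is closed, connected and
stably parallelizable, and $K$ is a homotopy retract of $M$. Pulling $\xi$ back along
the retraction does not affect orientability. Let $B$ be the face poset of a
triangulation of $M$. The Pontryagin--Thom construction gives a fundamental class in
stable homotopy, so $B$ is $\bS$-orientable.

Represent $\xi$ by a fibration over $|B|$ with fiber $S^e$, $e\geq1$, and this
fibration by a family $F$ as in Remark \ref{rem:cubical}. By Proposition
\ref{prop:double}, the poset $U(F)$ is Poincar\'e over every ring, and it is
$R$-orientable exactly when $\xi$ is. Apply Theorem \ref{thm:main}(a) and (c).
\end{proof}

\begin{Cor}\label{cor:stems}
For each $n\geq0$ and $\theta\in\pi_n\bS$ there are finite connected posets $P,Q$ such
that, for all rings $R$, we have $P\sim_RQ$ if and only if $\theta=0$ in $\pi_nR$.
\end{Cor}

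\begin{proof}
For $n\geq1$ we have $\pi_{n+1}B\mathrm{GL}_1(R)\cong\pi_nR$, naturally in $R$. Apply
Corollary \ref{cor:fibrations} to the fibration over $S^{n+1}$ classified by $\theta$.

For $n=0$ we may assume that $\theta$ is a positive integer. Put $m=\theta+1$. Let
$B=Z_1$, a circle with four elements and four arrows. Let $F$ model the diagram with
all values $S^2$ in which three arrows are identities and the fourth has degree $m$.
Choose $r$ such that $2^r$ exceeds the number of simplices of $|U(F)|$. Put
\[
  U=U(F)\times W_m^{\,r},\qquad d=N+4+4r,
\]
and let $P=P(U,d)$ and $Q=Q(U,d)$.

Suppose that $m$ is invertible in $\pi_0R$. By Proposition \ref{prop:double} and Lemma
\ref{lem:lens}, the poset $U$ is $R$-Poincar\'e of dimension $d$. It is $R$-orientable
exactly when the monodromy $m$ equals $1$. So $P\sim_RQ$ if and only if $\theta=0$ in
$\pi_0R$.

Otherwise $m=0$ in some residue field $k$, and $\theta\neq0$ in $\pi_0R$. By the
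K\"unneth formula and Lemma \ref{lem:lens}, the total dimension of
$\widetilde H_*(\Theta_U;k)$ is either zero or at least $8^r$. That of $H_*(|U|;k)$ is
positive and less than $2^r4^r$. Theorem \ref{thm:main}(b) shows that
$P\not\sim_RQ$.
\end{proof}

\section{The proof}\label{sec:proof}

\subsection{Reflection}

The equivalence in Theorem \ref{thm:main}(a) is a generalized reflection functor, of
the kind studied in \cite{LadSheaves,DJW}.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
A diagram on $P$ consists of a diagram $E$ on $Y$, a module $M$ and a map
$M\to\lim_{P_{>x}}E$. A diagram on $Q$ consists of $E$, a module $M'$ and a map
$\colim_{Q_{<x}}E\to M'$. It suffices to find an $R$-linear natural equivalence
\begin{equation}\label{eq:duality}
  \colim_{Q_{<x}}E\simeq\Sigma^d\lim_{P_{>x}}E.
\end{equation}
Then $M'=\Sigma^d\cof(M\to\lim E)$ defines an equivalence, whose inverse takes fibers.

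Both sides of \eqref{eq:duality} preserve colimits, so by \ref{D1} we may compare them
on $E=\Pi_y$, as functors of $y\in Y^\op$. The left side is constant with value $R$ on
$Y\setminus\{c\}$ and vanishes at $c$. Put $Z^+=Z\cup\{c\}$; then $|Z^+|$ is $|Z|$ with
one edge attached at $z$. Since $P_{>x}=U_1\sqcup Z^+$, formula \ref{D2} identifies
$\lim_{P_{>x}}\Pi_y$ with the cochains on
\[
  |U_1|/|U_1\setminus Y_{\geq y}|\ \vee\ |Z^+|/|Z^+\setminus Y_{\geq y}|.
\]
The first summand is $\omega_U(u)$ for $y=(u,i)\in U\times[1]$ and is a point
otherwise. The second is a point for $y\in U_1$, and is the contractible space
$|Z^+|/|Z|$ for $y\in U_0\cup\{c\}$. For $y\in Z$, the inclusion of $\omega_Z(y)$ into
it is an equivalence.

Since $U$ and $Z$ are $R$-orientable of dimension $d$, the two functors agree on
$Y\setminus\{c\}=(U\times[1])\sqcup Z$. Both vanish at the minimal element $c$ of
$Y^\op$, so both are left Kan extended from its complement. This proves
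\eqref{eq:duality}.
\end{proof}

\subsection{An invariant of short loops}

In this subsection $P$ and $Q$ are arbitrary finite posets. For a presentable
$R$-linear stable $\infty$-category $\cC$, let
\[
  I(\cC)=\hom(\id,\mathrm{swap})
\]
be the module of $R$-linear natural transformations from the identity of
$\cC\otimes_R\cC$ to the functor exchanging the factors. This construction is
functorial in $R$-linear equivalences and is compatible with extension of scalars. It
is a component of Hochschild--Serre cohomology \cite{Orlov}, in the form in which it
arises for symmetric squares \cite{BFK}.

The cells of $|P|\times|P|$ are the products $\sigma\times\tau$ of two chains. For such
a cell we always write
\[
  a=\min\sigma,\quad b=\max\sigma,\quad a'=\min\tau,\quad b'=\max\tau.
\]
Call the cell \textbf{admissible} if $a\leq b'$ and $a'\leq b$. It then determines a
loop $a\leq b\geq a'\leq b'\geq a$. The inadmissible cells form a subcomplex, and we
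let $X_P$ be the quotient of $|P|\times|P|$ by it.

\begin{Lem}\label{lem:invariant}
There is an equivalence $I(\cD_R(P))\simeq R^{X_P}$, natural in $R$.
\end{Lem}

\begin{proof}
We have $\cD_R(P)\otimes_R\cD_R(P)\simeq\cD_R(P^2)$. By \ref{D1}, its $R$-linear colimit
preserving endofunctors are the diagrams on $(P^2)^\op\times P^2$. Write the elements of
this poset as $(a,a';b,b')$. The identity is $\one_T$ for
$T=\{a\leq b,\ a'\leq b'\}$, and the swap is $\one_{T'}$ for
$T'=\{a\leq b',\ a'\leq b\}$. By \ref{D2}, the invariant is
$R^{|T|/|T\setminus T'|}$.

Taking endpoints is a monotone map from the face poset of $|P|\times|P|$ to $T$. The
preimage of the principal down-set of $(a,a';b,b')$ is the face poset of
$|[a,b]|\times|[a',b']|$, which is contractible. The preimage of $T\setminus T'$
consists of the inadmissible cells. Theorem A finishes the proof.
\end{proof}

An $R$-linear equivalence $\Phi\colon\cD_R(P)\to\cD_R(Q)$ therefore induces
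equivalences $\Phi_*\colon(R')^{X_P}\to(R')^{X_Q}$, naturally in the $R$-algebra $R'$.

A \textbf{cocycle} on $P$ is a function $w(p,q)$, defined for $p\leq q$ and with values
in an abelian group, such that $w(p,q)+w(q,r)=w(p,r)$. Its \textbf{holonomy} on an
admissible cell is
\[
  h_w(\sigma\times\tau)=w(a,b')+w(a',b)-w(a,b)-w(a',b').
\]
The holonomy of a coboundary is zero. By the cocycle identity, $h_w$ does not change
when $a$ or $a'$ is lowered or when $b$ or $b'$ is raised. So it takes the same value on
an admissible cell and on each of its admissible faces. Hence $X_P$ is a wedge of
subcomplexes indexed by the values of $h_w$. If $w$ has values in a field $k$,
multiplication by $h_w$ is an operator on $\widetilde H^*(X_P;k)$.

The next lemma rests on the derived invariance of infinitesimal automorphisms; compare
\cite{HZS,Rouquier}.

\begin{Lem}\label{lem:weights}
Let $k$ be a field and $\Phi\colon\cD_k(P)\to\cD_k(Q)$ a $k$-linear equivalence. For
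every $k$-valued cocycle $w$ on $Q$ there is a $k$-valued cocycle $w'$ on $P$ with
$\Phi_*h_{w'}=h_w\Phi_*$.
\end{Lem}

\begin{proof}
Put $\Lambda=k[\varepsilon]/\varepsilon^2$. Multiplying the generator of
$\hom(\Pi_q,\Pi_p)$ by $1+\varepsilon w(p,q)$, for all $p\leq q$, defines an
autoequivalence $\varphi_w$ of $\cD_\Lambda(Q)$. We compute its action on $I$ with the
tensor square of the normalized bar resolution. The resulting complex is the cellular
cochain complex of $X_Q$. Its basis element for $\sigma\times\tau$ sends the arrows of
the two chains to the tensor product of the arrows $a\leq b'$ and $a'\leq b$.
Conjugation by $\varphi_w$ multiplies this element by
$1+\varepsilon h_w(\sigma\times\tau)$. Thus $\varphi_w$ acts on
$\widetilde H^*(X_Q;k)\otimes\Lambda$ as $1+\varepsilon h_w$.

Extend $\Phi$ to $\Lambda$ and put $\varphi'=\Phi^{-1}\varphi_w\Phi$. The reduction of
$\varphi'$ modulo $\varepsilon$ is equivalent to the identity. So $\varphi'(\Pi_p)$ is a
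perfect diagram with reduction $\Pi_p$, and its value at $p$ is free of rank one.
Lifting the generator gives a map $\Pi_p\to\varphi'(\Pi_p)$, which is an equivalence by
Nakayama's lemma. Under these identifications, $\varphi'$ multiplies the generator of
$\hom(\Pi_q,\Pi_p)$ by $1+\varepsilon w'(p,q)$ for some cocycle $w'$. The mapping spaces
between the $\Pi_p$ are discrete, so $\varphi'\simeq\varphi_{w'}$ by \ref{D1}.
Functoriality of $I$ gives
$\Phi_*(1+\varepsilon h_{w'})=(1+\varepsilon h_w)\Phi_*$.
\end{proof}

\subsection{Proof of the main theorem}

Return to $P=P(U,d)$ and $Q=Q(U,d)$. On each of them define an integral cocycle by
setting, for $p\leq q$,
\[
  w(p,q)=\begin{cases}1&\text{if }q=c\text{ and }p\in\{x,z\},\\0&\text{otherwise.}\end{cases}
\]
The cocycle identity holds because the only chain of three elements which ends at $c$
and contains $x$ or $z$ is the chain $x<z<c$ in $P$. Write $h$ for the holonomy, and
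$X_P^j$, $X_Q^j$ for the wedge summands on which $h=j$.

\begin{Lem}\label{lem:summands}
The holonomy takes values in $\{-1,0,1\}$. The spaces $X_P^{-1}$ and $X_Q^{-1}$ are
contractible, and
\[
  X_P^1\simeq\Sigma^2\Theta_U\vee\Sigma^2\Theta_U,\qquad
  X_Q^1\simeq\Sigma^{d+2}|U|_+\vee\Sigma^{d+2}|U|_+.
\]
\end{Lem}

\begin{proof}
If $h\neq0$, then exactly one of $b,b'$ equals $c$. The two possibilities give
isomorphic wedge summands, so assume $b=c\neq b'$. Then $a,a'<c$ and
$h=w(a',c)-w(a,c)$. Hence one of $a,a'$ lies in $U_0$, the other lies in $\{x,z\}$, and
$b'$ is a common upper bound different from $c$. In $Q$ this forces the second element
to be $z$, and $b'=x$. In $P$ it forces the second element to be $x$, and $b'\in U_1$.
There are four cases.
\begin{itemize}
\item \emph{$Q$ and $h=1$.} Here $\sigma$ is a nonempty chain of $U_0$ followed by $c$,
and $\tau$ is any chain from $z$ to $x$. These cells form
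$\Sigma|U|_+\wedge\Sigma^2|Z_{>z}|$, and $|Z_{>z}|=S^{d-1}$.
\item \emph{$Q$ and $h=-1$.} Here $\sigma=(z<c)$, and $\tau$ is a chain of $U\times[1]$
not contained in $U_1$, followed by $x$. These cells form
$\Sigma^2(|U\times[1]|/|U_1|)$, which is contractible.
\item \emph{$P$ and $h=1$.} Here $\sigma=\sigma_0\cup\{c\}$ and $\tau=\{x\}\cup\tau_0$,
with nonempty chains $\sigma_0\subset U_0$ and $\tau_0\subset U_1$. The only condition is
$\min\sigma_0\leq\max\tau_0$ in $U$. For fixed $\sigma_0$, the allowed $\tau_0$ are the
cells of $\omega_U(\min\sigma_0)$ other than the base point. We obtain the double
suspension of the Bousfield--Kan model of $\Theta_U$.
\item \emph{$P$ and $h=-1$.} Here $\sigma$ is $(x<c)$ or $(x<z<c)$, and $\tau$ is any
chain from $U_0$ to $U_1$. These cells form a smash product with the contractible factor
$\Delta^2/\Lambda^2_1$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
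The space $|P|$ is the union of the contractible subcomplexes $|P_{\geq x}|$ and
$|(U\times[1])\cup\{c\}|$. They meet in $|U_1|\sqcup\{c\}$, which has two components.
So $H^1(|P|;k)$ is one-dimensional for every field $k$. It is spanned by $w$, since $w$
has holonomy $1$ on some cell.

Let $\Phi\colon\cD_R(P)\to\cD_R(Q)$ be an $R$-linear equivalence and $k$ a residue field
of $R$. By Lemma \ref{lem:weights} there is $\lambda\in k$ such that
$\Phi_*\circ\lambda h=h\circ\Phi_*$ on cohomology with coefficients in $k$. The operator
$h$ on $\widetilde H^*(X_Q;k)$ is nonzero by Lemma \ref{lem:summands}, so
$\lambda\neq0$. Therefore $\Phi_*$ identifies the images of the two operators, that is,
it restricts to an isomorphism
\begin{equation}\label{eq:weightone}
  \widetilde H^*(X_P^1;k)\cong\widetilde H^*(X_Q^1;k).
\end{equation}
Together with Lemma \ref{lem:summands}, this proves (b).

The collapse map $X_Q\to\Sigma^{d+2}|U|_+\to S^{d+2}$ defines a class in
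$\widetilde R^{d+2}(X_Q)$. Its reduction to $k$ is a nonzero element of the right side
of \eqref{eq:weightone}. Apply $\Phi_*^{-1}$ over $R$, and restrict to a copy of
$\Sigma^2\Theta_U$ on which the reduction is nonzero. We obtain a class in
$\widetilde R^d(\Theta_U)$, or equivalently a map
\[
  t\colon R\otimes\omega_U\longrightarrow\Sigma^d\one,
\]
such that $k\otimes_Rt\neq0$.

Assume now that $U$ is $R$-Poincar\'e of dimension $d$. Up to a common shift,
$k\otimes_Rt$ is a nonzero map between local systems of one-dimensional vector spaces
on a connected poset. It is therefore invertible. Fix $u\in U$ and an equivalence
$R\otimes\omega_U(u)\simeq\Sigma^dR$. Evaluation at $u$ is a $\pi_0R$-linear map
$\widetilde R^d(\Theta_U)\to\pi_0R$, and we have shown that its image lies in no maximal
ideal. So some map $R\otimes\omega_U\to\Sigma^d\one$ is an equivalence at $u$. Both
diagrams are locally constant and $U$ is connected, so it is an equivalence everywhere.
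This proves (c).
\end{proof}

\subsection{Realization of dualizing diagrams}

It remains to prove Proposition \ref{prop:double}. We keep its hypotheses and write
$U=U(F)=V\sqcup V'$. For $y\in V'$ let $V_{<y}$ be the set of elements of $V$ below $y$.
For $v\in V$ let $V'_{>v}$ be the set of elements of $V'$ above $v$.

\begin{Lem}\label{lem:fibers}
\leavevmode
\begin{enumerate}
\item The diagram $y\mapsto|V_{<y}|$ is equivalent to the pullback of $|F|$ along
$V'\to B$.
\item For $v\in V$ the reduced $R$-chains of $V'_{>v}$ are equivalent to $\Sigma^eR$.
For $v\leq v_1$ in $V$, the inclusion $V'_{>v_1}\subset V'_{>v}$ is an $R$-homology
equivalence.
\item The inclusion $|V|\subset|U|$ has a left homotopy inverse.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix $s$ or $t$, and restrict $\kappa$ to the corresponding fiber of $A^N$. The preimage
of a principal up-set of $J^N$ is a product of fibers of $A$, $A_0$ and $A_1$, so it is
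contractible. By Theorem A, the maps
\begin{equation}\label{eq:kappa}
  \{s:\kappa(s,t)\in F(b')\}^\op\longrightarrow F(b')\longleftarrow\{t:\kappa(s,t)\in F(b')\}
\end{equation}
are homotopy equivalences.

(1) For $y\in V'$, let $\mathcal R(y)\subset V^\op\times V'$ be the poset of pairs
$(v,y_1)$ with $v<y_1\leq y$. Let $\mathcal F(y)\subset J^N\times V'$ be the poset of
pairs $(f,y_1)$ with $y_1=(b_1,t_1)\leq y$ and $f\in F(b_1)$. For $y=(b',t)$ we have
maps, natural in $y$,
\[
  V_{<y}^\op\longleftarrow\mathcal R(y)\xrightarrow{\ \kappa\ }\mathcal F(y)\longrightarrow F(b').
\]
The outer maps are homotopy equivalences, because raising $y_1$ to $y$ is a deformation
retraction. On the retracts, the middle map is the first map of \eqref{eq:kappa}
composed with the projection along the contractible factor $B_{\leq b'}^\op$. This
argument uses no hypothesis on $F$.

(2) Let $v=(b,s)$. The poset $V'_{>v}$ is the Grothendieck construction of the diagram
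$b'\mapsto\{t:\kappa(s,t)\in F(b')\}$ on $B_{\geq b}$. By \eqref{eq:kappa} it is a
homotopy colimit of $|F|$ over this contractible poset. Since $R\otimes|F|_+$ is locally
constant, the inclusion of each fiber is an $R$-homology equivalence. This gives the
first claim. For $v_1=(b_1,s_1)\geq v$, compare the two fibers over $b_1$. Since
$\kappa(s_1,t)\leq\kappa(s,t)$, their inclusion commutes up to homotopy with the
equivalences to $F(b_1)$. This gives the second claim.

(3) Let $\widehat F$ be the constant family $J^N$. By (1) and Theorem A, the inclusion
$V\to U(\widehat F)$ is a homotopy equivalence. It factors through $U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:double}]
Put $D=d_B+N$. By Remark \ref{rem:basics}, the posets $V$ and $V'$ are
$\bS$-orientable of dimension $D$. They are connected, and so is $U$. Let
$i\colon V\to U$ and $j\colon V'\to U$ be the inclusions. Since $V$ is a down-set and
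$V'$ an up-set, $i_*$ and $j_!$ are extension by zero.

Let $G$ be the pullback of $G_F$ to $V'$. Lemma \ref{lem:fibers}(1) gives a cofiber
sequence $i_!\one\to\one\to j_!G$. Tensoring with $G$ is an autoequivalence of
$\cD_R(V')$, so $\nu G\simeq G\otimes\nu\one\simeq\Sigma^DG$. Call this diagram $L$.
Applying $\nu$ and using \ref{D3}, we obtain a cofiber sequence
\begin{equation}\label{eq:serre}
  i_*\Sigma^D\one\longrightarrow\nu\one\longrightarrow j_*L
  \xrightarrow{\ \delta\ }i_*\Sigma^{D+1}\one.
\end{equation}
So $\nu\one$ restricts on $V'$ to $L$, which is locally constant with values
$\Sigma^{D+e+1}R$.

For $v=(b,s)\in V$ we have $(j_*L)(v)=\lim_{V'_{>v}}L$. The restriction of $L$ to
$V'_{>v}$ is pulled back from $B_{\geq b}$, so it is constant. By Lemma
\ref{lem:fibers}(2), the diagram $i^*j_*L$ is locally constant, and hence so is
$i^*\nu\one$. By the same lemma, for $y\in V'_{>v}$ the evaluation
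$(j_*L)(v)\to L(y)$ is split surjective with fiber $\Sigma^{D+1}R$. The map
$(\nu\one)(v)\to(\nu\one)(y)$ is thus an equivalence if and only if $\delta_v$ restricts
to an equivalence
\begin{equation}\label{eq:unit}
  \Sigma^{D+1}R\longrightarrow\Sigma^{D+1}R
\end{equation}
on this fiber.

To check this we may assume that $R=k$ is a field. Then $i^*j_*L$ is
$(D+1)$-connective. Since $e\geq1$, its homology in degree $D+1$ is a local system of
rank one. The map $i^*j_*L\to\Sigma^{D+1}\one$ adjoint to $\delta$ is determined by its
effect on this homology. As $V$ is connected, either all maps \eqref{eq:unit} are
invertible or $\delta=0$. In the second case $\nu\one$ would be a direct sum of two
nonzero objects. This is impossible, because
\[
  \pi_0\hom(\nu\one,\nu\one)\cong\pi_0\hom(\one,\one)=H^0(|U|;k)=k.
\]
So $U$ is $R$-Poincar\'e of dimension $D+e+1$.

If $U$ is $R$-orientable, then $L$ is constant. Since $V'\to B$ has a section, $G_F$ is
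constant too. For the converse, apply $\hom(\one,-)$ to \eqref{eq:serre}. By \ref{D3},
the first map becomes the dual of $\hom(\one,\one)\to\hom(i_!\one,\one)$. This is the map
$R\otimes|V|_+\to R\otimes|U|_+$, which is split injective by Lemma
\ref{lem:fibers}(3). So restriction $\hom(\one,\nu\one)\to\hom(\one,L)$ is surjective on
homotopy groups. An equivalence $\Sigma^{D+e+1}\one\to L$ on $V'$ therefore extends to a
map $\Sigma^{D+e+1}\one\to\nu\one$ on $U$. Both diagrams are locally constant and $U$ is
connected, so this map is an equivalence.
\end{proof}

\section{Comparison with\dots}

\subsection{\dots classical tilting theory}\label{sec:tilting}

We now start from an arbitrary derived equivalence of finite posets and ask what
prevents it from lifting. As in Rickard's lifting theorem over complete local rings
\cite{RickardLift}, the individual summands of a tilting object always lift.

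In this subsection $R\to k$ is a map of rings of one of two kinds. Either $k=\pi_0R$, or
$\pi_0R$ is a complete discrete valuation ring and $k$ is its residue field. In both
cases $k\otimes_R-$ is conservative on perfect modules. Moreover, a perfect module with
reduction $k$ is equivalent to $R$, and every element of its reduction lifts.

We use the following results of deformation theory.
\begin{itemize}
\item The steps of the Postnikov tower of $R$ are square-zero extensions, as are the
steps of the $\mathfrak m$-adic tower of a complete discrete valuation ring
\cite[\S7.4.1]{HA}. This means that each step $R'\to R''$, with fiber $K$, has the form
$R'\simeq R''\times_{R''\oplus\Sigma K}R''$.
\item The functor $\Perf$ carries these pullbacks to pullbacks \cite[\S16.2]{SAG}. It
also preserves the limits of both towers; see \cite[\S19.2.1]{SAG} and
\cite[Lemma 4.2]{Bhatt}.
\end{itemize}
Since $\Fun(P,-)$ preserves limits, the same holds for $R\mapsto\Perf_R(P)$.

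\begin{Prop}\label{prop:lift}
Let $\Phi\colon\cD_k(Q)\to\cD_k(P)$ be a $k$-linear equivalence. Each $\Phi(\Pi_q)$ lifts
to some $T_q\in\Perf_R(P)$. For any choice of lifts:
\begin{enumerate}
\item The module $\hom(T_{q'},T_q)$ is equivalent to $R$ if $q\leq q'$ and vanishes
otherwise. The units $R\to\hom(T_q,T_q)$ are equivalences, and so are the compositions
\[
  \hom(T_{q'},T_q)\otimes_R\hom(T_{q''},T_{q'})\longrightarrow\hom(T_{q''},T_q)
  \qquad(q\leq q'\leq q'').
\]
\item The $T_q$ generate $\cD_R(P)$.
\end{enumerate}
\end{Prop}

\begin{proof}
We lift first to $\pi_0R$ and then along the Postnikov tower. Consider one step
$R'\to R''$ with fiber $K$, which is connective, and let $E$ be a lift over $R''$. By
conservativity, $\hom(E,E)\simeq R''$. Let $E'$ be the base change of $E$ along the
derivation $R''\to R''\oplus\Sigma K$. Regarded as a diagram of $R''$-modules through the
trivial derivation, $E'$ is an extension of $E$ by $E\otimes\Sigma K$. Its class lies in
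\[
  \pi_{-2}\hom(E,E\otimes K)=\pi_{-2}K=0.
\]
A splitting induces an equivalence between the two base changes of $E$. By the pullback
property, $E$ lifts to $R'$.

The modules in (1) are perfect, and the assertions hold after reduction. This proves (1).

For (2), let $E$ be perfect. Go through the elements $q$ in the order of a linear
extension of $Q$, and each time replace $E$ by the cofiber of
$\hom(T_q,E)\otimes T_q\to E$. By (1), the result is a perfect diagram $E'$ with
$\hom(T_q,E')=0$ for all $q$. Its reduction is orthogonal to all $\Phi(\Pi_q)$ and so
vanishes. Hence $E'=0$.
\end{proof}

Let $B\mathrm{SL}_1(\bS)$ be the fiber of $B\mathrm{GL}_1(\bS)\to B\mathrm{GL}_1(\bZ)$. It
is simply connected, with $\pi_{n+1}=\pi_n\bS$ for $n\geq1$.

\begin{Thm}\label{thm:lifting}
Let $\Phi\colon\cD_\bZ(Q)\to\cD_\bZ(P)$ be a $\bZ$-linear equivalence. There is a
fibration over $|Q|$ with fiber $B\mathrm{SL}_1(\bS)$ whose sections are the lifts of
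$\Phi$ to an equivalence $\cD_\bS(Q)\to\cD_\bS(P)$. In particular, $\Phi$ lifts if
$H^{n+2}(|Q|;\pi_n\bS)=0$ for all $n\geq1$. This holds if $|Q|$ is contractible or has
dimension at most $2$.
\end{Thm}

\begin{proof}
Form the pullback
\[
  \widetilde Q=Q^\op\times_{\Perf_\bZ(P)}\Perf_\bS(P)
\]
along $q\mapsto\Phi(\Pi_q)$. By \ref{D1}, a section of $\widetilde Q\to Q^\op$ is a lift
of $\Phi$ that preserves colimits and compact objects. Such a lift is fully faithful on
the $\Pi_q$ by conservativity. By Proposition \ref{prop:lift}(2) it is an equivalence.

By Proposition \ref{prop:lift}(1), every arrow of $Q^\op$ lifts to $\widetilde Q$ with any
prescribed source and target, and every arrow of $\widetilde Q$ is both cartesian and
cocartesian. So $\widetilde Q$ is both a left and a right fibration over $Q^\op$, and
corresponds to a fibration over $|Q|$. Its fibers are nonempty and connected. Since
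$\hom(T_q,T_q)\simeq\bS$, their loop spaces are $\mathrm{SL}_1(\bS)$. This identification
comes from the action of $\bS$, which commutes with all morphisms. The homotopy groups of
the fibers therefore form constant coefficient systems, and the last assertions follow
from obstruction theory.
\end{proof}

Corollary \ref{cor:stems} shows that these obstructions do occur for every $n\geq1$ with
$\pi_n\bS\neq0$: it gives posets that are equivalent over $\tau_{\leq n-1}\bS$ but not over
$\tau_{\leq n}\bS$.

\subsection{\dots correspondences of Dold--Kan type}

The equivalences of \cite{Walde} need no stability, only direct sums and complements. We
now give the obstructions in this additive setting. The tool is the coherent Dold--Kan
correspondence itself.

Let $B$ be a finite category. Write $\cP_R(B)\subset\Fun(B,\Mod_R)$ for the full
subcategory of finite sums of the diagrams $R\otimes B(b,-)_+$. Then $\cP_\bS(B)^\op$ is
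the free additive $\infty$-category on $B$, and $\Fun(B,\Mod_R)$ is the $\infty$-category
of additive spectral presheaves on $\cP_R(B)$; see \cite[\S C.1.5]{SAG}. The mapping spectra
of $\cP_R(B)$ are finite sums of copies of $R$. So for $R=\tau_{\leq n-1}\bS$, base change
identifies $\cP_R(B)$ with the homotopy $n$-category of $\cP_\bS(B)$. Hence
$\cP_R(B)^\op$ corepresents $\cA\mapsto\Fun(B,\cA)$ on additive $n$-categories. The Yoneda
lemma gives the following criterion.
\begin{itemize}
\item[$(*)$] There is an equivalence $\Fun(B,\cA)\simeq\Fun(B',\cA)$, natural in additive
functors between idempotent complete additive $n$-categories, if and only if $\cP_R(B)$ and
$\cP_R(B')$ have equivalent idempotent completions for $R=\tau_{\leq n-1}\bS$.
\end{itemize}
If $\pi_n\bS=0$, the criteria for $n$ and $n+1$ coincide. This is one half of Theorem
\ref{thm:C}. Here is the other.

\begin{Thm}\label{thm:additive}
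Let $n\geq1$ with $\pi_n\bS\neq0$. There are finite categories $B,B'$ with a natural
equivalence $\Fun(B,\cA)\simeq\Fun(B',\cA)$ on all additive $n$-categories, but with no such
equivalence on idempotent complete additive $(n+1)$-categories.
\end{Thm}

\begin{proof}
Represent a nonzero $\theta\in\pi_n\bS$ by a map $S^{a+n}\to S^a$. Choose finite simplicial
sets
\[
  X\simeq S^a\cup_\theta e^{a+n+1},\qquad X'\simeq S^a\vee S^{a+n+1}.
\]
They have the same Euler characteristic. An elementary expansion adds one nondegenerate
simplex in each of two consecutive dimensions. After such expansions we may assume that $X$
and $X'$ have the same number of nondegenerate simplices in every dimension. Let $m$ be their
dimension. Let $B$ be $\Delta_{\leq m}^\op$ with one additional object $\star$, where
$B(\star,[r])=X_r$ and the only arrow into $\star$ is the identity. Define $B'$ from $X'$ in
the same way.

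\emph{Existence for $R=\tau_{\leq n-1}\bS$.}
The stable Dold--Kan correspondence \cite[Theorem 1.2.4.1]{HA} is an equivalence between
simplicial and filtered $R$-modules. It sends $R\otimes(X_\bullet)_+$ to the skeletal
filtration of $R\otimes|X|_+$.

Let $M$ be the three-cell complex $S^a\cup_\theta e^{a+n+1}$, and choose mutually inverse
cellular homotopy equivalences $M\to|X|\to M$. The cellular chains of $M$ have zero
differential, so the composite induces the identity on them. Thus the filtered spectrum
$\Sigma^\infty_+|X|$ splits as $\Sigma^\infty_+M\oplus K_\bullet$, where $K_\bullet$ has an
acyclic complex of free cellular chains. Each $K_r$ has free homology concentrated in degree
$r$, so it is a sum of copies of $\Sigma^r\bS$. In particular each map $K_r\to K_{r+1}$ is
null. Hence $K_\bullet$ depends only on the numbers of nondegenerate simplices, and it is the
same for $X$ and $X'$.

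Since $\theta=0$ in $\pi_nR$, the two three-cell summands also become equivalent as filtered
$R$-modules. Therefore $R\otimes(X_\bullet)_+\simeq R\otimes(X'_\bullet)_+$ as simplicial
$R$-modules. A diagram $B\to\Mod_R$ is a truncated simplicial module $E$, a module $E_\star$
and a map $E_\star\otimes(X_\bullet)_+\to E$. We obtain an equivalence
$\Fun(B,\Mod_R)\simeq\Fun(B',\Mod_R)$ that commutes with evaluation at every object. It
restricts to $\cP_R(B)\simeq\cP_R(B')$, as required.

\emph{Nonexistence for $R=\tau_{\leq n}\bS$.}
Suppose that the idempotent completions in $(*)$ are equivalent. Their homotopy categories are
the categories of finitely generated projective diagrams of abelian groups on $B$ and on $B'$.
By the classical Dold--Kan correspondence, these are projective modules over triangular matrix
rings with $m+2$ diagonal entries $\bZ$. So each has $m+2$ indecomposable objects. They are
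$N_0,\dots,N_m$, which corepresent the normalized chain groups, and $N_\star$, which
corepresents evaluation at $\star$. There are nonzero maps
\[
  N_0\to N_1\to\dots\to N_m\to N_\star,
\]
and no nonzero maps from a later object to an earlier one. The equivalence therefore matches
these objects in order.

Extend it to $\Fun(B,\Mod_R)\simeq\Fun(B',\Mod_R)$. Let $S_\star$ be the diagram with value $R$
at $\star$ and zero elsewhere. It is the localization of $N_\star$ away from $N_0,\dots,N_m$, so
it is preserved too. The diagram $N_0$ is constant with value $R$ on $\Delta^\op_{\leq m}$ and
vanishes at $\star$. From the cofiber sequence
$R\otimes(X_\bullet)_+\to N_\star\to S_\star$ we get
\[
  \hom(S_\star,N_0)\simeq\Sigma^{-1}R^{|X|_+}
\]
as a module over $\hom(N_0,N_0)\simeq R$. For $X'$ this module is a sum of shifts of the
endomorphism ring, so the same is true for $X$. Dualizing, $R\otimes|X|_+$ is a sum of shifts of
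$R$. Hence $R_*(X)\to H_*(X;\bZ)$ is surjective. The top cell then lifts to $R$-homology, which
forces $\theta=0$ in $\pi_nR=\pi_n\bS$. This is a contradiction.
\end{proof}

\section{Application: the stable homotopy type of a poset}

The lifts $T_q$ of Proposition \ref{prop:lift} need not assemble into a diagram on $Q^\op$.
Their Hochschild cohomology, however, is insensitive to the obstruction.

\begin{Thm}\label{thm:type}
Let $P$ and $Q$ be finite posets.
\begin{enumerate}
\item If $P\sim_\bZ Q$, then $\Sigma^\infty_+|P|\simeq\Sigma^\infty_+|Q|$.
\item If $P\sim_kQ$ for a field $k$ of characteristic $p>0$, then the $p$-completions of these
spectra are equivalent. In particular, $H^*(|P|;\bF_p)\cong H^*(|Q|;\bF_p)$ as modules over the
Steenrod algebra.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $R\to k$ be as in Section \ref{sec:tilting}, and assume $P\sim_kQ$. We first show that
\begin{equation}\label{eq:chains}
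  R\otimes|P|_+\simeq R\otimes|Q|_+.
\end{equation}
Choose lifts $T_q$. Model the modules $\cT(q,q')=\hom(T_{q'},T_q)$ by a cofibrant and fibrant
category $\cT$ enriched in a monoidal model category of $R$-modules. The $T_q$ are compact
generators, so $\cD_R(P)$ is the $\infty$-category of $\cT$-modules \cite{SS}. The endomorphisms
of its identity functor are therefore the Hochschild cohomology of $\cT$. This is the homotopy
limit of the cosimplicial module
\[
  [r]\longmapsto\prod_{q_0,\dots,q_r}
  \hom\bigl(\cT(q_0,q_1)\otimes_R\dots\otimes_R\cT(q_{r-1},q_r),\ \cT(q_0,q_r)\bigr).
\]
Projection onto the factors with $q_0\leq\dots\leq q_r$ is a cosimplicial map. It is a levelwise
equivalence, since the other factors vanish. Composition, or the unit if $r=0$, defines a map from
$R$ to each remaining factor. These maps are equivalences by Proposition \ref{prop:lift}(1). By
associativity and unitality, they form a cosimplicial map out of the $R$-cochains on the nerve of
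$Q$. Hence the endomorphisms of the identity of $\cD_R(P)$ are $R^{|Q|_+}$. The same computation
with the generators $\Pi_p$ gives $R^{|P|_+}$. Dualizing proves \eqref{eq:chains}.

For (1), take $R\to k$ to be $\bS\to\bZ$.

For (2), we first reduce to a finite field. The equivalence is given by a diagram
$Q^\op\to\Perf_k(P)$. That this diagram defines an equivalence amounts to the vanishing of finitely
many perfect modules. They are the cofibers of the maps on the $\hom(\Pi_{q'},\Pi_q)$, and the values
of the objects $E'$ obtained from $E=\Pi_p$ in the proof of Proposition \ref{prop:lift}. Since
$\Perf$ commutes with filtered colimits of rings, the equivalence is defined over a finitely
generated $\bF_p$-subalgebra of $k$. Reducing modulo a maximal ideal, we may assume $k=\bF_{p^f}$.

Let $R$ be the \'etale algebra over the $p$-complete sphere $\bS_p$ with $\pi_0R$ the Witt vectors of
$k$ \cite[Theorem 7.5.0.6]{HA}. It is free of rank $f$ over $\bS_p$. So \eqref{eq:chains} gives
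\[
  (\bS_p\otimes|P|_+)^{\oplus f}\simeq(\bS_p\otimes|Q|_+)^{\oplus f}.
\]
The homotopy category of perfect $\bS_p$-modules is idempotent complete, and its morphism groups are
finitely generated over $\bZ_p$. It therefore has the Krull--Schmidt property, and we may cancel $f$.
\end{proof}

\begin{Rem}
We do not know whether $P\sim_\bZ Q$ implies that $|P|$ and $|Q|$ are homotopy equivalent before
stabilization.
\end{Rem}

\end{document}
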